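# The Price of Almost Deterministic Calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calibrated forecasts must be random, but the randomization can be confined to an arbitrarily small radius $\rho$. We determine how many periods it then takes to bring the calibration score down to $\varepsilon\ge\rho$. In every dimension $m\ge2$ the answer is $\Theta(\rho^{-m}\varepsilon^{-2})$. For binary events the dependence on $\rho$ is exponentially better: the answer is $\Theta(\log^k(1/\rho))$ for each fixed $\varepsilon$ strictly between $1/(2^{k+2}-2)$ and $1/(2^{k+1}-2)$. We also characterize the binary exponent for $\rho=\varepsilon$, and show that it lies strictly between $2$ and $3$.

## 1 Introduction

A weather forecaster who is judged by calibration cannot afford to be predictable. A rain-maker who knows tomorrow's forecast can make it rain exactly when the forecast is low, and the announced chances will never match the realized frequencies. Randomization rescues her (Foster and Vohra 1998), and very little of it is needed: she may toss a coin between, say, $70.0\%$ and $70.1\%$ (Foster 1999; Kakade and Foster 2004).

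Foster and Hart (2021) call a procedure *$\rho$-almost deterministic* if each period's randomization stays within a ball of radius $\rho$. The last part of their main theorem, Theorem 11(AD) in the arXiv numbering, says that in every dimension $m$ some $\varepsilon$-almost deterministic procedure has a calibration score of at most $\varepsilon$ in the long run.

How long is the long run? The theorem does not say. Its proof keeps one account for each point of a grid of mesh $\rho$, and yields $\rho^{-m}\varepsilon^{-2}$ periods, up to a logarithm. Each further decimal of determinism thus multiplies the wait by $10^m$.

We show that with three or more outcomes this cost is unavoidable: the logarithm can be removed, and nothing else. With two outcomes the cost is almost entirely avoidable. A score of $10\%$ takes order $\log^2(1/\rho)$ periods, a score of $5\%$ takes order $\log^3(1/\rho)$, and a score of $1\%$ takes order $\log^5(1/\rho)$. Each of these orders is optimal.

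### 1.1 The Role of Dimension: An Illustration

Think of the rain-maker's plan as a field of arrows, showing at each possible forecast the direction in which the outcome will be pushed. Forecast-hedging finds a point where the arrows conflict and randomizes around it. The rain-maker must therefore keep moving that point.

On a line, moving it from $40\%$ to $60\%$ reverses every arrow in between. The errors made there can then be undone, and a forecaster who anticipates this does not need to visit the whole grid.

In the plane, the point can move along a thin track, leaving all the arrows off the track as they were. If the track is laid at random, few old errors lie on it. The track has room for about $\rho^{-m}$ stops, and at each stop noise keeps the error large for about $\varepsilon^{-2}$ periods.

### 1.2 Related Work

We know of no earlier lower bound on the calibration time in terms of $\rho$, and of no upper bound that is subpolynomial in $1/\rho$. Hazan and Kakade (2012) connect deterministic calibration to the computation of equilibria. Our track is a relative of the hidden paths that Hirsch, Papadimitriou, and Vavasis (1989) use to bound the number of queries needed to find a fixed point. That number has order $\rho^{-(m-1)}$ (Chen and Deng 2008). Here a moving fixed point supplies the last factor $1/\rho$, and noise supplies $\varepsilon^{-2}$.

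For binary events with *unrestricted* randomization, Qiao and Valiant (2021) introduced a sign-preservation game, and Dagan et al. (2025) used a variant of it to beat the classic $\varepsilon^{-3}$ periods. After improvements by Dai and Fishelson (2026) and Chen (2026), the exact exponent was expressed in terms of this game by Noarov (2026) and by Zou (2026). These results do not restrict the radius of the randomization. Their minimax step is unavailable to us, since a mixture of local randomizations is not local; we use connectedness instead.

We borrow several ideas from this literature. Zou shows that in the sign game on $n$ cells the surviving fraction is $2^{-k}$ between $\log^k n$ and $\log^{k+1}n$ rounds. Our Lemma 4 is a weighted version of his upper bound; multiplicative weights at several time scales also appear in *Tarski Fixed Points in Quasipolynomial Time* (2026). Lemma 5 adapts the reciprocal weights and the mirror pairing of Noarov and of Zou. Section 6.1 uses Zou's classification by ages, Chen's control of noise by a small drift, and the rule of Dagan et al. of cancelling old errors before making new ones. Booking an error to one of two neighboring cells, as we do in Section 5.1, is in the spirit of Gupta and Ramdas (2022).

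### 1.3 The Organization of the Paper

Section 2 states the result, and Section 3 collects the tools. Section 4 treats dimension two and higher. Binary events are treated in Section 5 and, for $\rho=\varepsilon$, in Section 6. Section 7 compares the two cases.

## 2 The Setup and the Main Result

Let $A\subset\mathbb R^m$ be a compact set of actions whose convex hull $C$ has nonempty interior, and let $\gamma$ be the diameter of $C$. Forecasting $m+1$ outcomes corresponds to an $m$-dimensional simplex. *Binary events* are the case $A=\{0,1\}$, $C=[0,1]$.

In period $t$ a procedure $\sigma$ assigns to the history a distribution on $C$, from which the forecast $c_t$ is drawn. The procedure is *$\rho$-almost deterministic* if this distribution is always supported in a closed ball of radius $\rho$. As in Foster and Hart (2021), the action $a_t\in A$ may depend on the history and on $\sigma$, and so on the distribution of $c_t$, but not on its realization. Allowing the rain-maker to randomize changes nothing.

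The *gaps* and the *calibration score* are
$$G_t(x):=\sum_{u\le t:\,c_u=x}(a_u-x),\qquad K_t:=\frac1t\|G_t\|_1=\frac1t\sum_x\|G_t(x)\|.$$
Thus, for every function $f$ with $\|f(x)\|\le1$ for all $x$,
$$tK_t\ge\sum_{u\le t}f(c_u)\cdot(a_u-c_u).\tag{1}$$

The *calibration time* $T^*(\rho,\varepsilon)$ is the least $T$ for which some $\rho$-almost deterministic procedure satisfies $\sup_{\mathbf a}\mathbb E[K_t]\le\varepsilon$ for all $t\ge T$. Theorem 11(AD) of Foster and Hart says that it is finite. Put
$$\varepsilon_k:=\frac1{2^{k+1}-2},\qquad\text{so that}\quad(\varepsilon_1,\varepsilon_2,\varepsilon_3,\dots)=\left(\tfrac12,\tfrac16,\tfrac1{14},\dots\right).$$

**Theorem 1.** *There is $\bar\varepsilon>0$, depending only on $C$, such that the following hold.*

**(H)** *If $m\ge2$ then, uniformly over $0<\rho\le\varepsilon\le\bar\varepsilon$,*
$$T^*(\rho,\varepsilon)=\Theta\big(\rho^{-m}\varepsilon^{-2}\big).$$

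**(B1)** *For binary events, every $k\ge1$, and every fixed $\varepsilon\in(\varepsilon_{k+1},\varepsilon_k)$,*
$$T^*(\rho,\varepsilon)=\Theta\big(\log^k(1/\rho)\big)\quad\text{as }\rho\to0.$$

**(B2)** *For binary events, uniformly over $0<\rho\le\varepsilon\le\bar\varepsilon$,*
$$\ln T^*(\rho,\varepsilon)=\Theta\left(\ln\frac1\varepsilon\cdot\ln\frac{2\ln(1/\rho)}{\ln(1/\varepsilon)}\right).$$

**(B3)** *For binary events, $T^*(\varepsilon,\varepsilon)=\varepsilon^{-2-\kappa+o(1)}$ as $\varepsilon\to0$, where $\kappa\in(0,1)$ is defined in (2) below.*

## 3 Tools

### 3.1 Noise and Restarts

**Lemma 2.** *If $X$ is a sum of $n$ martingale differences, each bounded by $\gamma$, then $\mathbb E|X|\ge\mathbb E[X^2]/(\gamma\sqrt{8n})$.*

**Proof.** Let $X_i=X_{i-1}+\Delta_i$ be the partial sums. Expanding, and using $4|x||\Delta|^3\le2x^2\Delta^2+2\Delta^4$, we get
$$\mathbb E[X_i^4-X_{i-1}^4]\le\mathbb E[8X_{i-1}^2\Delta_i^2+3\Delta_i^4]\le8\gamma^2\,\mathbb E[X_i^2].$$
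Hence $\mathbb E[X^4]\le8n\gamma^2\,\mathbb E[X^2]$. Now apply Hölder's inequality $\mathbb E[X^2]^3\le(\mathbb E|X|)^2\,\mathbb E[X^4]$. $\square$

**Lemma 3.** *Let $\sigma$ be a $\rho$-almost deterministic procedure for binary events.*

*(a) After any stopping time $\tau\le T$, the rain-maker can continue so that $\mathbb E\|G_T\|_1\ge\mathbb E\|G_\tau\|_1-2\rho T$.*

*(b) If $\sup_{\mathbf a}\mathbb E[K_T]\le\varepsilon$, then restarting $\sigma$ every $T$ periods gives $\sup_{\mathbf a}\mathbb E[K_t]\le\varepsilon+(\varepsilon+2\rho)T/t$ for all $t$.*

**Proof.** (a) Draw each later action with mean equal to a point in the support of the forecast, and use (1) with $f=\operatorname{sign}G_\tau$.

(b) Each complete block contributes at most $\varepsilon T$ to $\mathbb E\|G_t\|_1$. By (a), the incomplete block contributes at most $(\varepsilon+2\rho)T$. $\square$

### 3.2 Records and Signs

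A *word* is a finite sequence of letters from $\{1,\dots,n\}$. A position is a *right record* if all later letters are strictly larger than its letter, and a *left record* if they are all strictly smaller. A *sign rule* gives each position a plus or a minus, depending only on the letters up to that position. A plus *survives* if it is at a right record, and a minus if it is at a left record. The letters of the surviving pluses are all smaller than those of the surviving minuses.

Let $R(n,s)$ be the smallest number of survivors that a sign rule can guarantee on words of length at most $s$. In the sign-preservation game of Dagan et al. (2025) the letters are cells, only empty cells may be requested, and a request erases the pluses to its right and the minuses to its left. Its value $S(n,s)$ is the number of signs that can be forced to remain after at most $s$ requests. We have $R\le S$: follow an optimal labeler, and when an occupied cell is requested, repeat its sign. We quote two facts.

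- **(F1)** $S(n,s)=O(n^{0.0083}s^{0.9575})$ (Dai and Fishelson 2026, Theorem 4.1 and Proposition 6.1).
- **(F2)** The limit $b(a):=\lim_n\log_nS(n,\lfloor n^a\rfloor)$ exists, $S(n,\lfloor n^a\rfloor)\le2n^{b(a)}$ for all $n\ge2$, and $a-b(a)\sim a\ln2/\ln(1/a)$ as $a\downarrow0$ (Zou 2026, Section 3.1 and Theorem 4).

In the proof of Theorem 1, (F1) is used only for $\kappa<1$, and (F2) only for the upper bound in (B2).

**Lemma 4.** *Let $0<\eta\le1$, let $H\ge\eta^{-3}\ln(n+1)$ and $k\ge0$ be integers, and let $p:\{1,\dots,n\}\to(0,\infty)$. Give weight $p(x)$ to a plus on the letter $x$, and weight $1/p(x)$ to a minus. There is a sign rule under which the survivors of every word of length at most $H^k$ have total weight at most*
$$v_k:=\big((1+2\eta)^2H/2\big)^k.$$

**Proof.** For $k=0$, choose a sign whose weight is at most $1$. For $k\ge1$, cut the word into at most $H$ blocks of length $H^{k-1}$ (the last may be shorter). Keep a distribution $\pi$ on $z\in\{0,\dots,n\}$, initially uniform. At the start of a block put $q(x):=\pi\{z\ge x\}$, and use within the block the rule for $k-1$ with weights
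$$p'(x):=p(x)\sqrt{\frac{q(x)+\eta}{1-q(x)+\eta}}.$$
Consider the signs that survive within the block. Let $W$ be their total $p$-weight. Let $g(z)$ be the $p$-weight of the pluses among them on letters $\le z$ together with the minuses on letters $>z$. Since $\sqrt{(q+\eta)(1-q+\eta)}\le\frac12+\eta$, the induction hypothesis gives
$$\mathbb E_\pi[g]+\eta W\le(\tfrac12+\eta)v_{k-1}=:v.$$
In particular, $g\le v/\eta$.

After the block, multiply $\pi(z)$ by $\exp(\eta^2g(z)/v)$ and normalize. As $e^u\le1+(1+\eta)u$ for $0\le u\le\eta$, the normalizing factor is at most $\exp((1+\eta)\eta^2)$. Since $\pi(z)$ never exceeds $1$, for every $z$ we get
$$\sum_{\text{blocks}}g(z)\le v\big(\eta^{-2}\ln(n+1)+(1+\eta)H\big)\le v_k.$$
The survivors of the whole word survive within their blocks, and some $z$ separates their pluses from their minuses. Their weight is therefore at most $v_k$. $\square$

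### 3.3 The Exponent $\kappa$

Consider a random word on $n\ge2$ letters, of length at most $s$. For a nonempty word $h$, let $r(h)$ be the probability that $h$ is a prefix of the random word and that the last position of $h$ is a right record. Define $l(h)$ in the same way with left records. Put
$$\Gamma:=\sum_h\sqrt{r(h)l(h)},\qquad \kappa:=\sup\,\log_n\frac{\Gamma^2}{s},\tag{2}$$
the supremum being over all $n$, $s$, and random words. Since $\Gamma\le\min\{n,s\}$, we have $\kappa\le1$. The words $(2,1)$ and $(2,3)$, taken equally likely, have $\Gamma^2/s=9/8$, and so $\kappa>0$.

**Lemma 5.** *(a) For all $n\ge2$ and $s\ge1$ there are prices $p(h)>0$ such that, for every word of length at most $s$,*
$$\sum_{\text{right records}}p(h)+\sum_{\text{left records}}\frac1{p(h)}\le3n^{\kappa/2}\sqrt s,$$
*where $h$ is the prefix that ends at the record.*

*(b) For every $\eta>0$ and all large $n$ there are $s\ge1$, $q>0$, and a random word on $n$ letters of length at most $s$, with the following properties. Given the letters up to any position, that position is a right record with probability at least $q$, and a left record with probability at least $q$. Moreover, $U:=q\,\mathbb E[\text{length}]$ satisfies $U^2\ge n^{\kappa-\eta}s$.*

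*(c) $\kappa<1$.*

**Proof.** (a) The left-hand side is convex in the prices. Against a random word, the infimum of its expectation is $2\Gamma\le2n^{\kappa/2}\sqrt s$. Apply the minimax theorem.

(b) Fix a random word, with parameters $n_0$ and $s_0$, such that $\Gamma^2\ge n_0^{\kappa-\eta/2}s_0$. Suppose that it has $M$ possible prefixes. Let $d$ be the largest integer with $n_0^{2d}\le n$.

Build a word in $2d$ levels, each time replacing every letter by an independent random word and ordering the new letters lexicographically. Use the fixed word at the first $d$ levels and its mirror image ($x\mapsto n_0+1-x$) at the other $d$. The length is at most $s:=s_0^{2d}$. Each position has an address $(h_1,\dots,h_{2d})$, which lists the current prefix at each level, before mirroring.

The *type* of a $d$-tuple of prefixes is the list of their multiplicities. There are at most $(d+1)^M$ types. So for some type, the sum $z$ of $\prod_{i\le d}\sqrt{r(h_i)l(h_i)}$ over the tuples of that type is at least $\Gamma^d/(d+1)^M$. Keep only the positions for which both halves of the address have this type.

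Given everything generated up to a kept position, the probability that it is a right record at all levels is
$$q:=\prod_{i\le d}\frac{r(h_i)\,l(h_i)}{\mathbb P[h_i\text{ is a prefix}]^2},$$
which depends only on the type. The same holds for left records. A record at all levels is a record of the kept word. Summing over addresses gives $q\,\mathbb E[\text{length}]=z^2$. Hence $U^2/s\ge(\Gamma^2/s_0)^{2d}/(d+1)^{4M}$, which is at least $n^{\kappa-\eta}$ for large $n$.

(c) A word has at most $n$ right records, so $U\le n$. Under any sign rule each sign survives with probability at least $q$, so $U\le R(n,s)$. Use the first bound for $s\ge n^{1.03}$ and (F1) otherwise. This gives $U^2/s=O(n^{0.97})$, and so $\kappa\le0.97$ by (b). $\square$

## 4 Dimension Two and Higher

### 4.1 Forecast-Hedging

The upper bound is the argument of Foster and Hart with a different score function.

**Proposition 6.** *For every $m\ge1$ and $\rho\le\varepsilon\le1$ we have $T^*(\rho,\varepsilon)=O(\rho^{-m}\varepsilon^{-2})$.*

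**Proof.** Let $D$ be a $\delta$-grid of $C$, with $\delta=\rho/4$ and $|D|=O(\rho^{-m})$. Theorem 7 of Foster and Hart (2021) states that for every $f:D\to\mathbb R^m$ there is a distribution of $c$ on $D$, supported in a ball of radius $\delta$, such that $\mathbb E[f(c)\cdot(a-c)]\le\delta\,\mathbb E\|f(c)\|$ for all $a\in C$.

Put $L:=2\gamma^2/\varepsilon$ and $\phi(u):=\sqrt{L^2+\|u\|^2}$. In period $t$ apply the theorem to $f(x):=\nabla\phi(G_{t-1}(x))$. The gradient of $\phi$ has norm at most $1$ and its Hessian at most $1/L$. So $\sum_{x\in D}\phi(G_t(x))$ increases in expectation by at most $\delta+\gamma^2/(2L)\le\varepsilon/2$ per period. Therefore $\mathbb E[K_t]\le|D|L/t+\varepsilon/2$. $\square$

### 4.2 A Coloring with a Moving Fixed Point

Let $m\ge2$. After translating and rescaling, $C$ contains the closed ball of radius $2$ around $0$. Throughout, $\rho$ is small enough, depending on $C$.

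Let $v_0,\dots,v_m$ be unit vectors forming a regular simplex. Then $\sum_iv_i=0$, $v_i\cdot v_j=-1/m$ for $i\neq j$, and $\max_iv_i\cdot x\ge\|x\|/m$ for all $x$. Let $P$ be the orthogonal projection on $V:=v_0^\perp$. For $y\in V$, let $\iota(y)$ be the first index in $\{1,\dots,m\}$ that minimizes $v_i\cdot y$. We note that
$$\text{if $\iota$ takes all $m$ values on a set of diameter at most $\delta$, then $\|y\|\le m\delta$ on that set.}\tag{3}$$
Indeed, $\iota(y')=i$ implies $v_i\cdot y'\le0$. So every $y$ in the set has $v_i\cdot y\le\delta$ for all $i$.

The *base color* of $x\in\mathbb R^m$ is $0$ on the open cone $\Omega:=\{x:v_0\cdot x<\min_{i\ge1}v_i\cdot x\}$, and $\iota(Px)$ elsewhere. In both cases it minimizes $v_i\cdot x$ over $0\le i\le m$.

**The tube.** Put $w:=5m\rho$ and $r:=64mw$. Take a cubic lattice of mesh $8r$ that has $-v_0/2$ as a vertex and $v_0$ as an axis direction. Take a lattice cube $Q$ that has $-v_0/2$ as a corner and extends from it in the direction $-v_0$. Its side is about a constant, small enough that a fixed neighborhood of $Q$ lies in $\Omega$ and in the open unit ball.

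Consider the path that comes from infinity along the line $\mathbb Rv_0$, passes through the origin, goes straight into $Q$, and then runs through all the lattice points of $Q$ row by row. Round its corners with quarter circles of radius $2r$. Parametrize the resulting curve $\zeta$ by arc length, with $\zeta(0)=-v_0/2$. It continues for a length of at least $(M+2)r$, where $M$ is an integer of order $\rho^{-m}$.

Let $F(\ell)$ be the isometry from $V$ to the normal space at $\zeta(\ell)$ that is the identity for $\ell\le0$, is constant on straight pieces, and turns with the tangent on arcs. The *tube* consists of the points
$$x=\zeta(\ell)+F(\ell)y,\qquad \ell<(M+2)r,\quad\|y\|<r.$$
The coordinates $\ell(x)$ and $y(x)$ are unique. The curvature is at most $1/(2r)$, so on convex subsets of the tube $\ell$ is $2$-Lipschitz and $y$ is $1$-Lipschitz. Where $\ell\le0$ we have $y(x)=Px$. The part where $\ell\ge0$ lies in $\Omega$ and in the unit ball. Let $D_i$ be the part where $(i-1)r<\ell\le ir$.

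**The track.** Fix a unit vector $e\in V$. Let $\omega_1,\omega_2,\dots$ be independent and uniform on $[0,r/2]$. Put $\omega(\ell):=0$ for $\ell\le0$ and $\omega(ir):=\omega_i$, and interpolate linearly. The function
$$Y(x):=y(x)-\omega(\ell(x))\,e$$
is $2$-Lipschitz on convex subsets of the tube. For $1\le j\le M$, the $j$-th *track* is the subset
$$W_j:=\{x:\ell(x)\le jr,\ \|Y(x)\|<w\}$$
of the tube. The coloring $\chi_j$ equals $\iota(Y(x))$ on $W_j$ and the base color elsewhere. It depends only on $\omega_1,\dots,\omega_j$, and it agrees with the base coloring outside the unit ball.

**Lemma 7.** *(a) A set of diameter at most $2\rho$ on which $\chi_j$ takes all $m+1$ values lies in $D_j\cup D_{j+1}$.*

*(b) If $x\notin D_j\cup D_{j+1}$, then $\mathbb P[\chi_M(x)\ne\chi_j(x)\mid\omega_1,\dots,\omega_j]\le1/(8m)$.*

**Proof.** (a) Let $B$ be such a set, and suppose first that it misses $W_j$. Then it carries base colors, and (3) gives $\|Px\|\le2m\rho<w$ on $B$. Points with $\|Px\|<w$ and $v_0\cdot x\ge-1/2$ belong to $W_j$. So $v_0\cdot x<-1/2$ on $B$. But then $B\subset\Omega$ and $B$ has only the color $0$, a contradiction.

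Thus $B$ contains a point $x_0\in W_j$. The ball of radius $2\rho$ around $x_0$ lies in the tube. Every point of the tube with a nonzero color has color $\iota(Y(x))$, because outside $\Omega$ we have $\ell\le0$ and $Y=P$. By (3), $\|Y\|\le4m\rho<w$ on $B$. The point of color $0$ is not in $W_j$, so it has $\ell>jr$. Since $\ell(x_0)\le jr$ and $\ell$ varies by at most $4\rho<r$ on $B$, the claim follows.

(b) The colors can differ only if $x\in W_M\setminus W_j$, and so $\ell(x)>(j+1)r$. Then $\omega(\ell(x))$ is a weighted average of two of $\omega_{j+1},\omega_{j+2},\dots$, one of which has weight at least $1/2$. Given the other, $\omega(\ell(x))$ is uniform on an interval of length at least $r/4$. Hence $\|Y(x)\|<w$ has probability at most $8w/r=1/(8m)$. $\square$

### 4.3 The Lower Bound

**Proof of Theorem 1(H).** By Proposition 6, only the lower bound remains. Fix a $\rho$-almost deterministic procedure, and put
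$$\lambda:=32m\varepsilon,\qquad n:=\lfloor(6144\,m\gamma\lambda)^{-2}\rfloor,\qquad T:=nM.$$
For small $\varepsilon$ we have $\lambda\le1/4$ and $n\ge1$, and $T$ has order $\rho^{-m}\varepsilon^{-2}$. We construct a rain-maker for which $\mathbb E[K_T]>\varepsilon$.

Divide the periods into $M$ stages of length $n$. In period $t$ of stage $j$, let $B_t$ be the support of the forecast, and pick $z_t\in B_t$. Define a direction $u_t$ as follows:

- if $\|z_t\|\ge3/2$, put $u_t:=-z_t/\|z_t\|$;
- otherwise, if some color $i$ of $\chi_j$ is missing from $B_t$, put $u_t:=-v_i$;
- otherwise, put $u_t:=0$.

In the first two cases
$$v_{\chi_j(c)}\cdot u_t\ge\frac1{2m}\quad\text{for all }c\in B_t.\tag{4}$$
In the second case the product equals $1/m$. In the first, $c$ has its base color, so $-v_{\chi_j(c)}\cdot c\ge\|c\|/m$, and $\|c-z_t\|\le2\rho$.

The rain-maker draws $a_t\in A$ with mean $\mu_t:=z_t+\lambda u_t\in C$. When $\|z_t\|<3/2$, he first picks one of the points $\mu_t\pm e/4\in C$ by a fair coin, and then draws an action with that mean. The variance of $e\cdot a_t$ is then at least $1/16$.

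Call a period $t$ of stage $j$ *near* if $c_t\in D_j\cup D_{j+1}$. Let $\theta$ be the expected fraction of near periods. We bound the score in two ways.

• *Drift.* Apply (1) with $f(x):=v_{\chi_M(x)}$. Given the $\omega_i$, the history, and $c_t$, the action has mean $\mu_t$. So period $t$ contributes in expectation at least $\lambda\,\mathbb E[f(c_t)\cdot u_t]-2\rho$.

If the period is not near, then (4) holds, by Lemma 7(a). The play up to and including $c_t$ is independent of $\omega_{j+1},\omega_{j+2},\dots$. By Lemma 7(b), the conditional expectation of $f(c_t)\cdot u_t$ is therefore at least $\frac1{2m}-\frac2{8m}=\frac1{4m}$. In near periods it is at least $-1$. Hence
$$\mathbb E[K_T]\ge\lambda\Big(\frac1{4m}-2\theta\Big)-2\rho.\tag{5}$$

• *Noise.* For $1\le i\le M+1$ consider the martingale
$$X^i_t:=\sum_{u\le t:\,c_u\in D_i}e\cdot(a_u-\mu_u).$$
The sets $D_i$ are disjoint and $\|\mu_t-c_t\|\le2\lambda$, so $TK_T\ge\sum_i|X_T^i|-2\lambda T$.

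Let $\Delta^i$ be the increment of $X^i$ over stages $i-1$ and $i$, which together last at most $2n$ periods. Since $|X^i|$ is a submartingale, $\mathbb E|\Delta^i|\le2\,\mathbb E|X^i_T|$. Each near period adds a conditional variance of at least $1/16$ to one of the $\Delta^i$. So $\sum_i\mathbb E[(\Delta^i)^2]\ge\theta T/16$, and Lemma 2 gives
$$\mathbb E[K_T]\ge\frac{\theta}{128\,\gamma\sqrt n}-2\lambda.\tag{6}$$

If $\theta\le1/(16m)$, then (5) and $\rho\le\varepsilon$ give $\mathbb E[K_T]\ge2\varepsilon$. Otherwise (6) gives $\mathbb E[K_T]\ge\lambda>\varepsilon$. $\square$

## 5 Binary Events

For $y\in[0,1]$, let $w(y)$ be the distribution with mean $y$ on the two neighbors of $y$ in the grid $\{0,1/N,\dots,1\}$; it is a point mass if $y$ is on the grid. Regarded as a vector, it satisfies $\|w(y)-w(y')\|_1\le2N|y-y'|$. All the procedures below draw each forecast from some $w(y)$, and so they are $1/(2N)$-almost deterministic.

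### 5.1 A Procedure

Fix integers $L,s\ge1$, put $n:=NL$ and $T:=Ls$, and fix a sign rule on $n$ letters. The forecaster keeps a board of $n$ cells, where cell $x$ stands for the interval $[(x-1)/n,x/n]$. A cell is empty or holds one sign, and all pluses lie to the left of all minuses. The cells in which signs have been placed, in chronological order, form a word. Play proceeds in *episodes*:

1. Let $x_+$ be the last cell with a plus ($0$ if there is none), and $x_-$ the first cell with a minus ($n+1$ if there is none). Mark $x_+$ with $-$ and $x_-$ with $+$. Mark each cell between them with the sign that the rule would give it as the next letter. Choose $z$ with $x_+\le z<x_-$ such that $z$ is marked $-$ and $z+1$ is marked $+$.
2. Put $y:=z/n$. Draw forecasts from $w(y)$ until the sum of $a_t-y$ over the episode reaches $L$ in absolute value.
3. If the sum is positive, drop a plus in cell $z+1$; if it is negative, drop a minus in cell $z$. If that cell is occupied, it holds the opposite sign, and both signs disappear. Otherwise the new sign is *placed*.

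A positive sum implies $z<n$ and a negative sum implies $z>0$, so the cell in step 3 exists. The order of the signs on the board is preserved, and every placed sign is the one prescribed by the rule. The signs left on the board are survivors of the word: while a plus is on the board all placements are to its right, and symmetrically for a minus. At most $s$ episodes are completed by time $T$.

**Proposition 8.** *If $R$ is the number of signs on the board at time $T$, then*
$$\mathbb E[K_T]\le\frac{\mathbb E[R]+1}{s}+\frac1N+\frac4{\sqrt L}.$$

**Proof.** Write $G_T=\sum_t\mathbf 1_{c_t}(a_t-c_t)$, and let $y_t$ be the value of $y$ in period $t$. We change this vector in steps, bounding each change in the $\ell_1$ norm.

Replacing $a_t-c_t$ by $a_t-y_t$ costs at most $T/N$.

Next, replace $\mathbf 1_{c_t}$ by $w(y_t)$. In episode $i$ the change has norm $2|X_i|$, where $X_i$ is a sum of martingale differences, one per period, each with variance at most $1/4$. So $\sum_i\mathbb E[X_i^2]\le T/4$. There are at most $s+1$ episodes, and hence the expected cost is at most $\sqrt{(s+1)T}\le T\sqrt{2/L}$.

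The unfinished episode now contributes at most $L$, and we discard it. A completed episode contributes $\pm Lw(y)$, up to an error of at most $1$. Moving $y$ to the midpoint of the cell where the sign was dropped costs at most $1$ more.

After these changes, the contributions of two signs that disappeared together cancel exactly. What remains has norm at most $LR$. The total is at most $LR+L+T/N+T\sqrt{2/L}+2s$; divide by $T$. $\square$

### 5.2 Nested Bisections

**Proposition 9.** *Let $k\ge1$ and $\rho<1/16$, and suppose that $H:=\lfloor\log_3(1/\rho)/(2k)\rfloor\ge1$. Against every $\rho$-almost deterministic procedure, some rain-maker forces $\mathbb E[K_T]\ge(1-4\sqrt\rho)\,\varepsilon_k$ at $T=H^k$.*

**Proof.** We define the rain-maker's play of level $j$ on an interval $I$.

Level $0$ is a single period, whose *threshold* $\theta_t$ is the midpoint of $I$. The action is $1$ if the center of the forecaster's ball is at most $\theta_t$, and $0$ otherwise.

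At level $j\ge1$, repeat the following $H$ times: play level $j-1$ on the middle third of $I$, and then replace $I$ by its left or right third. For $j=1$, go right if the action was $1$ and left if it was $0$. For $j\ge2$, decide by a fair coin.

Play level $k$ on $[\frac12-\sqrt\rho,\frac12+\sqrt\rho]$. The level-$0$ intervals do not overlap and have length at least $2\rho$, so the thresholds are at least $2\rho$ apart. Also, $|a_t-c_t|\ge\frac12-2\sqrt\rho$ in every period.

Call period $t$ *safe* if the next coin at each of the levels $2,\dots,k$ points right when $a_t=1$, and left when $a_t=0$. Given the play through period $t$, this has probability $q:=2^{1-k}$. If $t$ is safe and $a_t=1$, then $c_t\le\theta_t+\rho$ and all later thresholds are at least $\theta_t+2\rho$. So every later use of the forecast $c_t$ meets the action $1$. The case $a_t=0$ is symmetric.

Let $I_t$ be the increase in period $t$ of the positive part of $G(c_t)$ if $a_t=1$, and of its negative part if $a_t=0$. Then $\|G\|_1$ changes by $2I_t-|a_t-c_t|$. The increases made in safe periods are never undone. Therefore
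$$\mathbb E\|G_T\|_1\ge q\,\mathbb E\sum_tI_t=\frac q2\Big(\mathbb E\|G_T\|_1+\mathbb E\sum_t|a_t-c_t|\Big).$$
Rearranging gives $\mathbb E[K_T]\ge(\frac12-2\sqrt\rho)/(2^k-1)$. $\square$

### 5.3 The Calibration Time

**Proof of Theorem 1(B1).** The lower bound is Proposition 9. For the upper bound, take $N:=\lceil1/\rho\rceil$, a large constant $L$, and a small constant $\eta$. To reach the exact threshold $\varepsilon_{k+1}$ we account for the duration of the episodes. Put
$$h_+(x):=\min\Big\{3,\frac{n+1}{n+1-x}\Big\},\qquad h_-(x):=\min\Big\{3,\frac{n+1}x\Big\}.$$
Both are at least $1$, and $h_+(x)+h_-(x)\ge4$.

An episode that drops a plus in cell $x$ has $y=(x-1)/n$ and lasts at least $L/(1-y)$ periods. One that drops a minus there has $y=x/n$ and lasts at least $L/y$ periods. In both cases the duration is at least $Lh_\pm(x)\,n/(n+1)$.

Suppose that $J$ signs are placed and $R$ of them remain. Each of the other $J-R$ accounts for two episodes, of opposite signs, in the same cell. Writing $\sum'$ for the sum over the remaining signs, we get
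$$4J-{\sum}'(4-h)\le s(1+1/n).\tag{7}$$

Put $Q:=2^{k+2}$ and $u_\pm:=Q+2-h_\pm>0$. Since $u_++u_-\le2Q$, we have $u_+u_-\le Q^2$. So $p:=\sqrt{u_+/u_-}$ satisfies $u_+\le Qp$ and $u_-\le Q/p$. Use the rule of Lemma 4 with these weights and $H:=\lceil\eta^{-3}\ln(n+1)\rceil$, restarting it after every $H^k$ placements. Then
$$(Q-2)R+{\sum}'(4-h)={\sum}'u\le4(1+2\eta)^{2k}(J+H^k).\tag{8}$$

Take $s:=\lceil H^k/\eta\rceil$. Adding (7) and (8), and using $J\le s$, gives
$$(Q-2)R/s\le1+1/n+O_k(\eta).$$
Now $1/(Q-2)=\varepsilon_{k+1}<\varepsilon$. By Proposition 8, we can fix $\eta$ and $L$ so that $\mathbb E[K_T]$ is at most a constant smaller than $\varepsilon$ for all small $\rho$. Here $T=Ls=O(\log^k(1/\rho))$, and Lemma 3(b) completes the proof. $\square$

**Proof of Theorem 1(B2).** Put $\xi:=\ln(1/\rho)/\ln(1/\varepsilon)\ge1$.

For the lower bound, apply Proposition 9 with $k:=\lfloor\frac1{10}\log_2(1/\varepsilon)\rfloor$. For small $\varepsilon$ we have $(1-4\sqrt\rho)\varepsilon_k>\varepsilon$ and $H\ge\lfloor3\xi\rfloor\ge2\xi$. So $T^*>(2\xi)^k$.

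For the upper bound, Proposition 6 suffices when $\xi$ is below any given constant. For large $\xi$ take
$$N:=\lceil10/\rho\rceil,\qquad L:=\lceil(40/\varepsilon)^2\rceil,\qquad a:=4(\ln\xi)/\xi,\qquad s:=\lfloor n^a\rfloor.$$
For small $\varepsilon$ we have $\ln(1/\rho)\le\ln n\le4\ln(1/\rho)$. By (F2), $a-b(a)\ge a/(2\ln\xi)=2/\xi$. Hence $R(n,s)/s\le4n^{b(a)-a}\le4\varepsilon^2$.

With an optimal sign rule, Proposition 8 gives $\mathbb E[K_T]\le0.4\,\varepsilon$, and Lemma 3(b) gives $T^*\le Ls$. Finally, $\ln(Ls)=O(\ln(1/\varepsilon)\ln\xi)$. $\square$

## 6 Binary Events with $\rho=\varepsilon$

The episodes of Section 5 lose powers of $\varepsilon$, so (B3) needs a finer argument. Fix $0<\eta<\kappa$.

### 6.1 The Upper Bound

Put $N:=\lceil5/\varepsilon\rceil$ and $T:=\lceil N^{2+\kappa+\eta}\rceil$. We find a procedure with $\mathbb E[K_T]\le2/N$ for large $N$. Lemma 3(b) then gives $T^*(\varepsilon,\varepsilon)\le T$.

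• *Reversing the roles.* Define $V_T(G):=\|G\|_1$ and
$$V_{t-1}(G):=\min_{y\in[0,1]}\max_{a\in\{0,1\}}F_t(G,y,a),\qquad F_t(G,y,a):=\mathbb E_{c\sim w(y)}V_t\big(G+(a-c)\mathbf 1_c\big).$$
The minimizing $y$ defines a procedure that guarantees $\mathbb E\|G_T\|_1\le V_0(0)$.

Call $(y,a)$ *available* if $F_t(G,y,a)\ge V_{t-1}(G)$. For each $y$ some $a$ is available, and for each $a$ the available $y$ form a closed set. By connectedness, if action $1$ is available at one end of an interval and action $0$ at the other, then both are available at some point of the interval.

Suppose that a single *controller* chooses an available pair $(y_t,a_t)$ in every period, after which $c_t$ is drawn from $w(y_t)$. Then $V_t(G_t)$ is a submartingale, and so $V_0(0)\le\mathbb E\|G_T\|_1$. It therefore suffices to find a good controller.

• *Cancelling.* Call a grid point $x$ *high* if $G(x)>1$ and *low* if $G(x)<-1$. The point $0$ is never low, and $1$ is never high. An *edge* is the interval between two adjacent grid points. An edge is *proper* if no low point lies strictly to its left and no high point strictly to its right. We maintain the existence of a proper edge.

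If $(0,0)$ or $(1,1)$ is available, the controller chooses it, and $G$ does not change. Otherwise, if $(x,0)$ is available for a high $x$, or $(x,1)$ for a low $x$, he chooses that pair. Proper edges remain proper after these moves.

In all other periods, which we call *free*, action $1$ is available at $0$ and at all high points, and action $0$ is available at $1$ and at all low points. We claim that both actions are then available at some point of a proper edge.

Take a proper edge. If its left end is low and its right end is high, apply connectedness to this edge. Otherwise all high points lie to the left of all low points. Apply connectedness to the interval between the last high point (or $0$) and the first low point (or $1$); all the edges in it are proper. This proves the claim.

The controller chooses such a point $y_t$ and a proper edge that contains it. The edge remains proper. It remains to choose $a_t$.

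• *Grouping the free periods.* First split the free periods according to the parity of their edge, so that distinct edges within a group are disjoint. In each group, number the *runs*, that is, the maximal stretches with the same edge.

The *ages* of run $i$ are $\alpha_i:=i-i'$ and $\beta_i:=i-i''$. Here $i'$ is the last earlier run with a smaller edge, $i''$ is the last earlier run with a larger edge, and each is $0$ if there is no such run. The *class* of the run consists of its parity, $\lfloor\log_2\alpha_i\rfloor$, and $\lfloor\log_2\beta_i\rfloor$.

Within a class, a *stay* is a maximal stretch of periods with the same edge. Cut each stay into *phases* of nominal lengths $\tau=1,2,4,\dots$; the last phase may be incomplete. For a given class and a given $\tau$, the edges of the phases form a word on $N$ letters. Its length is at most $T/\tau$, since each letter comes from a different stay of at least $\tau$ periods. There are $O(\log^3T)$ such words.

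These words have the following property, and its mirror image:

(∗) If no free period after $t$ of the same parity has a smaller edge than $t$, then the phase of $t$ is a right record of its word.

To see this, let $t$ be in run $i$, and suppose that a later stay of the same class has the same edge, in run $j$. Then $\alpha_j=\alpha_i+(j-i)$. Both ages lie in the same range $[2^v,2^{v+1})$, so $j-i<2^v$. Every run $k$ between $i$ and $j$ with a different edge has a larger edge, so $\alpha_k\le k-i<2^v$, and $k$ is in another class. Thus $i$ and $j$ belong to the same stay, a contradiction.

• *Choosing the actions.* When a phase begins, let $p$ be its price from Lemma 5(a), for words of length at most $\lfloor T/\tau\rfloor$. Put $\theta_+:=1/(p\sqrt\tau)$ and $\theta_-:=p/\sqrt\tau$. During the phase draw $a_t$ with mean $y_t+\theta_--\theta_+$, truncated to $[0,1]$. Then
$$\mathbb E\,e^{\theta_+(a_t-y_t)}\le e^{1/\tau}\qquad\text{and}\qquad\mathbb E\,e^{-\theta_-(a_t-y_t)}\le e^{1/\tau},$$
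conditionally on the past, $y_t$, and $c_t$. Indeed, without truncation Hoeffding's lemma bounds the logarithm of the first expectation by $\theta_+(\theta_--\theta_+)+\theta_+^2/8\le1/\tau$. With truncation, either $a_t-y_t\le0$ or $a_t-y_t\le\theta_-$. The second bound is symmetric.

For a free period $t$ and an end $x$ of its edge, let $\Sigma(t,x)$ be the sum of $a_u-y_u$ over the periods $u\ge t$ of the same phase with $c_u=x$. A phase has at most $\tau$ periods, so $e^{\theta_+\Sigma}$ and $e^{-\theta_-\Sigma}$ have expectation at most $e$. Let $Z$ be the maximum of $0$ and of all the quantities $\theta_+\Sigma$ and $-\theta_-\Sigma$. There are at most $4T$ of them, so $\mathbb E[Z]\le\ln(1+4eT)$.

• *The final gaps.* Suppose that $G_T(x)>1$, and let $t_0$ be the last period that starts with $G(x)\le1$. Then $G_{t_0}(x)\le2$, and $x$ is high from then on. Later periods that are not free cannot increase $G(x)$. Later free periods use proper edges, so none of these edges lies strictly to the left of $x$.

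By (∗), every phase that has a period after $t_0$ on an edge containing $x$ is a right record. Its periods after $t_0$ add at most $Zp\sqrt\tau$ to $G(x)$, apart from the differences $|y_u-x|\le1/N$. Symmetrically, negative gaps are charged to left records, at most $Z\sqrt\tau/p$ each.

Each edge has two ends. Summing, and applying Lemma 5(a) to each word, gives
$$\|G_T\|_1\le2(N+1)+\frac TN+Z\cdot O(\log^3T)\,N^{\kappa/2}\sqrt T.$$
By the choice of $T$, the expectation is at most $2T/N$ for large $N$. $\square$

### 6.2 The Lower Bound

Fix an $\varepsilon$-almost deterministic procedure. Divide $[\frac13,\frac23)$ into $n:=\lfloor1/(18\varepsilon)\rfloor$ equal cells, each of length at least $6\varepsilon$. Draw the random word of Lemma 5(b), and put
$$\tau:=\big\lfloor\big(U/(408\,s\varepsilon)\big)^2\big\rfloor,\qquad T:=s\tau.$$
Since $U\le n$, we have $U/s\ge n^{\kappa-\eta-1}$, and so $\tau\ge1$ for small $\varepsilon$. Hence $T$ has order $U^2/(s\varepsilon^2)\ge n^{\kappa-\eta}\varepsilon^{-2}$. It suffices to force $\mathbb E[K_T]>\varepsilon$.

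Each letter is played for an *epoch* of $\tau$ periods. Let $\mu$ be the midpoint of its cell. If all the possible forecasts are $<\mu$, the action is $1$; if they are all $\ge\mu$, it is $0$. Call these periods *forced*. In the other periods all the possible forecasts lie in the cell, and the action is drawn with mean $\mu$.

We first show that every epoch changes the gaps substantially. Put $f(c):=1$ for $c<\mu$ and $f(c):=-1$ otherwise, and let $X:=\sum f(c_t)(a_t-c_t)$ over the epoch. Write $X=Y+D$, where $Y$ is the sum of $f(c_t)(a_t-\mu)$ over the periods that are not forced. Then $Y$ is a martingale, with variance at least $2/9$ per such period, and $D$ is at least one third of the number of forced periods. In particular, $\mathbb E|X|\ge\mathbb E[D]$ and $\mathbb E|Y|\le2\,\mathbb E|X|$.

If the expected number of forced periods is at least $\tau/2$, then $\mathbb E|X|\ge\tau/6$. Otherwise $\mathbb E[Y^2]\ge\tau/9$, and Lemma 2 applies. In both cases $\mathbb E|X|\ge\sqrt\tau/51$, conditionally on the past and the current letter. So the change of $G$ over the epoch has expected $\ell_1$ norm at least $\sqrt\tau/51$.

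Let $I_j^+$ be the sum of the net increases, over epoch $j$, of the positive parts of the $G(x)$, counting only the $x$ at which there is an increase. Define $I_j^-$ in the same way with the negative parts. Total decreases cannot exceed total increases, and so
$$\mathbb E\sum_j(I_j^++I_j^-)\ge\frac{\sqrt\tau}{102}\,\mathbb E[\text{length}].$$

The increases in $I_j^+$ occur in the $j$-th cell of the word or to its left. If position $j$ is a right record, these forecasts meet only the action $1$ in later epochs, so the increases are never undone. The same holds for $I_j^-$ and left records. Given the play through epoch $j$, each kind of record has probability at least $q$. At the end of the word we therefore have $\mathbb E\|G\|_1\ge U\sqrt\tau/102$.

Continuing as in Lemma 3(a) gives
$$\mathbb E[K_T]\ge\frac{U}{102\,s\sqrt\tau}-2\varepsilon\ge2\varepsilon.$$
Since $\eta$ is arbitrary, this completes the proof of Theorem 1(B3). $\square$

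**Remark.** Zou (2026, Section 3.1) shows that $S(n,s)$ is within a factor of $2$ of the largest possible value of $\sum_h\min\{r(h),l(h)\}$. Together with Lemma 5(b), this gives
$$\kappa=\max_a\,(2b(a)-a),$$
and the bounds on $b$ in his Theorem 2 give $0.41<\kappa<0.87$.

By his Theorem 1, unrestricted procedures need $\varepsilon^{-2-\kappa'+o(1)}$ periods, where
$$\kappa'=\max_a\frac{2b(a)-a}{1+a-b(a)}>0.$$
Since $b$ is concave, (F2) implies $b(a)<a$ for all $a>0$. Hence $\kappa'<\kappa$. Almost determinism thus has a polynomial cost even for binary events.

## 7 The Line vs. Higher Dimensions

The table summarizes the calibration times.

| | binary events | $m\ge2$ |
|---|---|---|
| grid forecast-hedging | $\rho^{-1}\varepsilon^{-2}$ | $\rho^{-m}\varepsilon^{-2}$ |
| optimum, $\varepsilon$ fixed | $\log^k(1/\rho)$ | $\rho^{-m}$ |
| optimum, $\rho=\varepsilon$ | $\varepsilon^{-2-\kappa+o(1)}$ | $\varepsilon^{-m-2}$ |

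For $m\ge2$ the answer is complete, up to constants, in the range $\rho\le\varepsilon$. For binary events we have not determined the numerical value of $\kappa$, the exact order at the thresholds $\varepsilon=\varepsilon_k$, or the best constant in (B2). The procedure of Section 6.1 comes from backward induction, and we make no claim about its running time. We have not treated $\rho>\varepsilon$, a range that includes unrestricted calibration.
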